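\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Specializations of symmetric Galois groups]{Specializations of symmetric Galois groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which groups arise from infinitely many specializations of a polynomial over $\Q(t)$ with Galois group $A_n$ or $S_n$? For large $n$, Monderer and Neftin answered this by finding all quotients of small genus of the associated Galois covering. We give a short proof of their theorem, including the lists of exceptional ramification types. It uses neither the Neftin--Zieve classification for maximal subgroups nor a computer. The main step compares a character with the permutation character on ordered pairs.
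\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finitely generated field of characteristic $0$, such as $\Q$, and let $f\in F(t)[x]$. Outside a finite set of values $t_0\in F$, the group $\Gal(f(t_0,x),F)$ embeds in the Galois group of $f$, canonically up to conjugacy. One would like to know which subgroups are obtained infinitely often. For alternating and symmetric groups of large degree, the answer is due to Monderer and Neftin \cite[Theorems 1.1 and 6.2]{MN}. Throughout, subgroups of $S_n$ are taken up to conjugacy.

\begin{thm}\label{thm:spec}
There is an absolute constant $N_1$ with the following property. Let $f\in F(t)[x]$ have Galois group $A_n$ or $S_n$, where $n>N_1$. A subgroup $H$ which equals $\Gal(f(t_0,x),F)$ for infinitely many $t_0\in F$ satisfies one of the following:
\begin{enumerate}
\item $H\in\{A_n,S_n\}$;
\item $H\in\{A_{n-1},S_{n-1}\}$;
\item $A_{n-2}\lneq H\leq S_{n-2}\times S_2$, and the degree $n$ covering attached to $f$ has one of the ramification types of Proposition \ref{prop:ram}.
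\end{enumerate}
\end{thm}

\subsubsection*{Quotients of small genus}
Faltings' theorem reduces this to a statement about curves.

\begin{thm}\label{thm:main}
There are absolute constants $c>0$ and $N$ with the following property. Let $\pi:X\to\PP^1_\C$ be a covering of degree $n>N$, whose Galois closure $\tilde X$ has group $G\in\{A_n,S_n\}$. If $H\leq G$ does not contain $A_{n-1}$ and $\tilde X/H$ has genus at most $cn$, then $A_{n-2}\lneq H\leq S_{n-2}\times S_2$ and $\tilde X/H$ has genus at most $1$. Moreover, $H$ and the ramification type of $\pi$ are listed in Proposition \ref{prop:ram}.
\end{thm}

For a fixed bound $g$ on the genus, taking $N_g=\max\{N,g/c\}$ gives \cite[Theorem 1.2]{MN}. As in \cite{MN}, the constants are not computed. We do not treat the separate result of that paper on polynomial maps of degree $n>20$.

The proof in \cite{MN} rests on the work of Neftin and Zieve \cite[Theorems 1.4 and 3.1]{NZ}, which settles the case of maximal $H$ and extends results of Guralnick and Shareshian \cite{GS}. From that work it deduces equalities between the numbers of orbits of $H$ on $i$-sets. These are analyzed with the Livingstone--Wagner theorems and bounds on multiple transitivity. A Magma computation on the ramification types of \cite[Table 4.1]{NZ} finishes the proof; a computer-free version of this step is also referred to in \cite{MN}. For coverings with many branch points, Kadets and Neftin \cite{KN} have since obtained analogous results for points of higher degree.

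Here we do not assume the maximal case, and we derive the table. Beyond standard facts on coverings and on representations of $S_n$, the proof of Theorem \ref{thm:main} needs only Hurwitz's bound and a theorem of Jordan from 1871.

\subsubsection*{The method}
Combining Hurwitz's bound with estimates for fixed point ratios is a standard way to bound a genus \cite{Gur}. It asks for all ratios to be small, which fails here for permutations that move few points. Our new ingredient, Lemma \ref{lem:compare}, is that the ratios need only be slightly smaller than those on ordered pairs, since the curve of ordered pairs has nonnegative genus. This disposes of all subgroups not containing $A_{n-2}$, with no information on the ramification (\S\ref{sec:group}).

In \S\ref{sec:table} we treat the $2$-set stabilizer. The plan there comes from \cite{NZ}: show that the ramification is nearly that of a Galois covering, an idea attributed there to Do and Zieve, and exclude candidates by base change. We shorten it by a limit argument which leaves two linear relations to solve. The remaining groups correspond to double covers of a line, whose branch points we count in \S\ref{sec:double}.

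\section{Notation and preliminaries}

\subsection{Coverings}
We keep the notation $\pi,X,\tilde X,G$ of Theorem \ref{thm:main}, and always assume that $n$ is larger than a suitable absolute constant. Write $g_H$ for the genus of $\tilde X/H$. Let $G_2=G\cap(S_{n-2}\times S_2)$, let $g_2$ be the genus of $\tilde X/G_2$, and let $g_1$ be the genus of $X$.

For each branch point $P$ choose a generator $x_P$ of an inertia group over $P$, in such a way that the $x_P$ generate $G$ and have product $1$. The multiset $E_P$ of cycle lengths of $x_P$ is called the \emph{fiber} over $P$, and the list of fibers is the \emph{ramification type}. In a fiber, $m^i$ stands for $i$ entries equal to $m$, and $m^*$ for as many as are needed to make the sum $n$. We write $(a,b)$ for the greatest common divisor.

Put $M=\sum_P(1-1/|x_P|)$, where $|x_P|$ is the order of $x_P$. Since $A_n$ has no faithful action on a curve of genus at most $1$, Hurwitz's bound gives
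\begin{equation}\label{eq:hurwitz}
M-2\geq 1/42.
\end{equation}

\subsection{Relating the genus and characters}
For a function $\chi$ on $G$, put
\[
I(\chi)=\sum_P\frac1{|x_P|}\sum_{1\neq y\in\langle x_P\rangle}\chi(y),
\qquad R(\chi)=(M-2)\chi(1)-I(\chi).
\]
The character $\chi_V$ of a $\C G$-module $V$ satisfies $R(\chi_V)=\sum_P\codim V^{x_P}-2\dim V$. For $V=\C[G/H]$ this is $2g_H-2$, by the Riemann--Hurwitz formula. For $V$ irreducible and nontrivial it is nonnegative, being the multiplicity of $V$ in $H^1(\tilde X,\C)$; see also \cite{Sco}. Decomposing $\C[G/H]$ by Frobenius reciprocity, we obtain
\begin{equation}\label{eq:constituent}
2g_H\geq R(\chi_V)\quad\text{if $V$ is irreducible, nontrivial, and }V^H\neq0.
\end{equation}
This use of constituents follows \cite[Chapter 2]{GS}. The standard module of dimension $n-1$ has $R(\chi_V)=2g_1$ and $V^{G_2}\neq 0$, so $g_1\leq g_2$.

\subsection{Two facts on symmetric groups}\label{sec:facts}
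Jordan's theorem \cite{Jor}, \cite[\S3.3]{DM} states that, for fixed $m$, a primitive group of sufficiently large degree which has a nonidentity element moving at most $m$ points contains the alternating group. We use it with $m=8$.

For $d=3,4$, let $V_d\subset\C[z_1,\dots,z_n]$ be the span of the products
\begin{equation}\label{eq:specht}
(z_{a_1}-z_{b_1})\cdots(z_{a_d}-z_{b_d})
\end{equation}
with $2d$ distinct indices. This is the Specht module of shape $(n-d,d)$. It is irreducible under $A_n$, and its character $\chi_d(y)$ is the number of $y$-invariant $d$-sets minus the number of $y$-invariant $(d-1)$-sets \cite[Chapters 2 and 7]{JK}.

\subsection{Base change}\label{sec:base}
Let $\pi'$ be the pullback of $\pi$ along the cyclic covering $\PP^1\to\PP^1$ of degree $e$ branched over two given points $P,Q$. Its monodromy group is normal in $G$ with cyclic quotient, so it is again $A_n$ or $S_n$. By Abhyankar's lemma, each entry $r$ over $P$ or $Q$ turns into $(r,e)$ entries $r/(r,e)$, and every other fiber is repeated $e$ times. The curve of $2$-sets of $\pi'$ covers $\tilde X/G_2$. The following obstructions are of the kind used in \cite[\S9]{NZ}.

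\begin{lem}\label{lem:obstruction}
Suppose $g_1=0$, and let $d>1$ be an integer.
\begin{enumerate}
\item At most one fiber has all its entries divisible by $d$.
\item If two fibers together have exactly two odd entries, then no other fiber has all its entries divisible by $d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If there are two such fibers, place them over $0$ and $\infty$. Then $\pi=h^d$ for a rational function $h$. Primitivity forces $\deg h=1$, so $G$ is cyclic, which is absurd.

(2) Pull back with $e=2$ at the two fibers. The source of $\pi'$ is a double cover of $X$ with two branch points, so it has genus $0$. Now apply (1) to $\pi'$.
\end{proof}

\section{The condition $H\geq A_{n-2}$}\label{sec:group}

\begin{prop}\label{prop:group}
If $H\leq G$ does not contain $A_{n-2}$, then $g_H\geq n^2/1000$.
\end{prop}

For $y\in G$, let $\phi=\phi(y)$ be the number of fixed points and $s=n-\phi$ the number of moved points. The proposition follows from three applications of one lemma.

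\begin{lem}\label{lem:compare}
Let $C>0$, and let $\chi$ be a real-valued character of $G$ such that
\begin{equation}\label{eq:ratio}
\frac{\chi(y)}{\chi(1)}\leq\frac{\phi^3+C(\phi+1)s}{n^3}\qquad\text{for all }y\neq1.
\end{equation}
If $n$ is large in terms of $C$, then $R(\chi)\geq\chi(1)/(50n)$.
\end{lem}

\begin{proof}
The function $\phi^2$ is the permutation character on $\{1,\dots,n\}^2$, where $G$ has two orbits. As genera are nonnegative, $R(\phi^2)\geq-4$; that is,
\[
I(\phi^2)\leq(M-2)n^2+4.
\]
Choose $C'$ so that $C(u+1)\leq u^2/2+C'$ for all real $u$. For $y\neq1$ we have $2\leq s\leq n$, and hence
\[
\phi^3+C(\phi+1)s\leq(n-s/2)\phi^2+C's\leq(n-1)\phi^2+C'n.
\]
Applying $I$ to \eqref{eq:ratio} therefore gives
\[
\frac{R(\chi)}{\chi(1)}\geq M-2-\frac{(n-1)I(\phi^2)+C'nM}{n^3}
\geq\frac{M-2}{n}-\frac{4+C'M}{n^2}.
\]
By \eqref{eq:hurwitz}, $4+C'M\leq(168+85C')(M-2)$. So the right side is at least $(1-O(1/n))(M-2)/n$, which exceeds $1/(50n)$ for large $n$.
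\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:group}]
We first check \eqref{eq:ratio} for $\chi_d$, where $d=3,4$. Put
\[
p_d(u)=\binom ud-\binom u{d-1}=\frac{u(u-1)\cdots(u-d+2)\,(u-2d+1)}{d!}.
\]
Then $\chi_d(1)=p_d(n)\sim n^d/d!$ and $p_d(\phi)/p_d(n)\leq(\phi/n)^3$. An invariant $d$-set which contains a moved point $a$ also contains $ya$. So at most $s\phi n^{d-3}$ invariant $d$-sets contain both moved and fixed points. Those consisting of moved points are unions of at most $d-2$ cycles, so they number at most $s^{d-2}$. Thus
\[
\chi_d(y)\leq p_d(\phi)+(\phi+1)sn^{d-3},
\]
and \eqref{eq:ratio} holds with $C=25$. By Lemma \ref{lem:compare} and \eqref{eq:constituent}, we are done if $V_3^H$ or $V_4^H$ is nonzero.

To detect this, let $\mathcal U$ be an $H$-invariant family of subsets of $\{1,\dots,n\}$, and let $\lambda(v)$ be the sum of the values of a polynomial $v$ at the indicator vectors of the members of $\mathcal U$. The linear form $\lambda$ is $H$-invariant. Hence $V_d^H\neq0$ as soon as $\lambda(v)\neq0$ for some product $v$ as in \eqref{eq:specht}.

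\smallskip\noindent\emph{Case 1: $H$ preserves a set $U$ with $3\leq|U|\leq n-3$.}
Take $d=3$, $\mathcal U=\{U\}$, $a_i\in U$ and $b_i\notin U$. Then $\lambda(v)=1$.

Outside Case 1, the group $H$ has an orbit $A$ with $|A|\geq n-2$.

\smallskip\noindent\emph{Case 2: $H$ is imprimitive on $A$.}
Take $d=4$ and fix a nontrivial block system. If the blocks have size at least $4$, let $\mathcal U$ be the set of blocks. Choosing the $a_i$ in one block and the $b_i$ in another gives $\lambda(v)=2$. If the blocks have size $2$ or $3$, let $\mathcal U$ consist of the unions of two distinct blocks. Choosing $a_1,a_2$ in one block, $a_3,a_4$ in a second, and the $b_i$ in four further blocks gives $\lambda(v)=1$.

\smallskip\noindent\emph{Case 3: $H$ is primitive on $A$.}
The group induced on $A$ does not contain $\Alt(A)$, since otherwise $[H,H]=\Alt(A)\geq A_{n-2}$. By Jordan's theorem, the elements of $H$ moving at most $8$ points act trivially on $A$, so there are at most two of them. Consequently, if any two members of a set $T\subseteq S_n$ differ at no more than $8$ points, then $T$ meets each left coset of $H$, and each $S_n$-conjugate of $H$, in at most two elements. Taking $T$ to be the set of $3$-cycles shows that $[G:H]\geq\binom n3$.

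Let $\chi$ be the permutation character on $G/H$. Given $y\neq1$, take instead
\[
T=\{\tau y\tau:\tau\text{ a transposition}\}.
\]
Its members are $S_n$-conjugate to $y$ and differ from $y$ at no more than $4$ points. Averaging the inequality $|T\cap\sigma H\sigma^{-1}|\leq2$ shows that $y\in\sigma H\sigma^{-1}$ for a proportion at most $2/|T|$ of all $\sigma\in S_n$. As $[S_n:G]\leq2$, we get $\chi(y)/\chi(1)\leq4/|T|$.

If $\phi\geq n/2$, the transpositions exchanging a given moved point with a fixed point yield $\phi$ conjugates with distinct supports. Hence $4/|T|\leq8/n\leq(\phi/n)^3$. If $\phi<n/2$, take alternate points in each cycle to form a set $W$ with $W\cap yW=\emptyset$ and $|W|\geq s/3>n/6$. For $\tau=(a\;b)$ with $a,b\in W$, the elements $\tau y\tau y^{-1}=(a\;b)(ya\;yb)$ are distinct. Hence $4/|T|=O(n^{-2})=O(s/n^3)$.

So \eqref{eq:ratio} holds with an absolute constant, and $2g_H-2=R(\chi)\geq\binom n3/(50n)$.
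\end{proof}

\section{The ramification types for the $2$-set stabilizer}\label{sec:table}

A \emph{modification} of a list of fibers is one of the following operations:
\begin{itemize}
\item adding a new fiber $[2,1^*]$;
\item a \emph{merge}: in one fiber of the form $[1^q,2^*]$, replacing two entries $1,2$ by $3$, or two entries $2,2$ by $4$.
\end{itemize}
A merge does not change the number $q$ of odd entries.

\begin{table}[ht]
\caption{Here $0<a<n$ and $(a,n)=1$. In each of rows 2--7, exactly one modification is to be applied.}\label{tab}
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{|r|l||r|l|}
\hline
1&[n],\ [a,n-a],\ [2,1^*] & 9&[1,2^*],\ [1,4^*],\ [2,3,4^*]\\
2&[n],\ [1^3,2^*],\ [1,2^*] & 10&[1,2^*],\ [1,2,4^*],\ [3,4^*]\\
3&[n],\ [1^2,2^*],\ [1^2,2^*] & 11&[1^2,2^*],\ [1,2,3^*],\ [6^*]\\
4&[a,n-a],\ [1^2,2^*],\ [2^*] & 12&[1^2,2^*],\ [2,3^*],\ [2,6^*]\\
5&[a,n-a],\ [1,2^*],\ [1,2^*] & 13&[1^2,2^*],\ [1,3^*],\ [4,6^*]\\
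6&[1^3,2^*],\ [1,2^*],\ [1,2^*],\ [1,2^*] & 14&[1,2^*],\ [1,2,3^*],\ [3,6^*]\\
7&[2^*],\ [1^2,2^*],\ [1^2,2^*],\ [1^2,2^*] & 15&[1,2^*],\ [2,3^*],\ [2,3,6^*]\\
8&[1^2,2^*],\ [1,3,4^*],\ [4^*] & 16&[1,2^*],\ [1,3^*],\ [3,4,6^*]\\
\hline
\end{array}
\]
\end{table}

\begin{prop}\label{prop:table}
There is an absolute constant $c_0>0$ such that the following are equivalent: \textup{(i)} $g_2\leq c_0n$; \textup{(ii)} the ramification type of $\pi$ is in Table \ref{tab}; \textup{(iii)} $g_2=0$.
\end{prop}

This classification is due to Neftin and Zieve. Their list \cite[Table 4.1]{NZ} is also characterized by $g_2=0$, so the two tables describe the same coverings.

Let $r_1,\dots,r_{k_P}$ be the entries of $E_P$, let $v_P$ be the number of even ones, and put
\[
D_P=\sum_{i<j}\bigl(r_i+r_j-2(r_i,r_j)\bigr),\qquad\text{so that}\quad 0\leq D_P\leq(k_P-1)n.
\]
The number of orbits of $x_P$ on $2$-sets is
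\[
\sum_i\lfloor r_i/2\rfloor+\sum_{i<j}(r_i,r_j)=\tfrac12\bigl((n-1)k_P+v_P-D_P\bigr).
\]
The Riemann--Hurwitz formulas for $X$ and $\tilde X/G_2$ thus read
\begin{align}
2g_1-2&=-2n+\sum_P(n-k_P),\label{eq:g1}\\
4g_2-4&=(n-1)(2g_1-2)+\sum_P(D_P-v_P).\label{eq:g2}
\end{align}
The next lemma covers rows 2--7, and rows 8--16 will reduce to it by base change.

\begin{lem}\label{lem:two}
Consider a list consisting either of four fibers $[1^{q_i},2^*]$, or of two such fibers and one arbitrary fiber. Suppose the type of $\pi$ is obtained from it by one modification, which leaves the arbitrary fiber unchanged. Then $g_1=g_2=0$, and the list is one of rows 2--7.
\end{lem}

\begin{proof}
Let $j\in\{0,1\}$ be the number of arbitrary fibers, let $k$ be the number of their entries, and put $q=\sum q_i$. Then \eqref{eq:g1} says that $2k+q=6-4g_1$.

The fiber $[1^{q_i},2^*]$ has $D_P=q_i(n-q_i)/2$ and $v_P=(n-q_i)/2$. Either merge raises $D_P$ by $n-4$ and lowers $v_P$ by $1$, while $[2,1^*]$ has $D_P=n-2$ and $v_P=1$. So every modification adds $n-3$ to $\sum(D_P-v_P)$, and \eqref{eq:g2} gives
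\begin{align*}
4g_2-4&\leq(n-1)(2g_1-2)+\sum_{i=1}^{4-2j}\frac{(q_i-1)(n-q_i)}2+(n-3)+(k-j)n\\
&=-1-2g_1-\sum_i\binom{q_i}2<0.
\end{align*}
Hence $g_2=0$. Since $g_1\leq g_2$, also $g_1=0$, and so $2k+q=6$.

Each $q_i$ has the parity of $n$, and by Lemma \ref{lem:obstruction}(1) at most one fiber has only even entries. This excludes $k=3$, and leaves rows 6, 7 for $k=0$, rows 2, 3 for $k=1$, and rows 4, 5 for $k=2$. In the last case $(a,n)=1$ by Lemma \ref{lem:obstruction}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:table}]
Clearly (iii) implies (i). Assume (ii). In row 1 we have $\sum D_P=2n-4$ and $\sum v_P=2$, so $g_1=g_2=0$ by \eqref{eq:g1} and \eqref{eq:g2}. In rows 2--7, apply Lemma \ref{lem:two}. In the other rows, apply it to the pullback at the last two fibers, with $e=2$ for rows 8--10 and $e=3$ for rows 11--16. This proves (iii).

To show that (i) implies (ii) for some $c_0$, consider any sequence of coverings with $n\to\infty$ and $g_2=o(n)$. It suffices to show that some member has its type in the table. We pass to subsequences freely.

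\smallskip\noindent\textbf{Step I:} \emph{The shape of the fibers.}
Since $g_1\leq g_2$, we have $\sum v_P\leq\sum(n-k_P)=2n+o(n)$, and so $\sum D_P=O(n)$ by \eqref{eq:g2}. Each term of $D_P$ with $r_i\neq r_j$ is at least $(r_i+r_j)/4$. Writing $u(m)$ for the sum of the entries of $E_P$ other than $m$, we get $\sum_iu(r_i)\leq4D_P$. Hence some entry $m$ satisfies
\begin{equation}\label{eq:u}
k_P\,u(m)\leq4D_P.
\end{equation}
If $k_P>n/2$, the entries over the branch point $P$ are not all equal, so $D_P>n/8$. Otherwise $n-k_P\geq n/2$. The number of branch points is therefore bounded. We may assume that it is constant, label the branch points, and assume that each $k_P/n$ converges.

If the limit is $0$, put $m_P=\infty$. If not, then $u(m)$ is bounded by \eqref{eq:u}, and $m$ is bounded because $k_P\leq u(m)+n/m$. We may then assume that $m_P:=m$ and the multiset of entries other than $m_P$ are independent of $n$. Call $m_P$ the \emph{weight} of $P$. In both cases $k_P/n\to1/m_P$, so \eqref{eq:g1} gives $\sum(1-1/m_P)=2$. The weights greater than $1$ thus form one of the lists
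\[
(\infty,\infty),\quad(\infty,2,2),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]

\smallskip\noindent\textbf{Step II:} \emph{Two linear relations.}
Suppose there are $j$ points of infinite weight, with $k$ entries in total. Let $\sum'$ denote a sum over all entries $r$ over all points $P$ of finite weight. Substituting $2n=\sum(n-n/m_P)$ in \eqref{eq:g1} gives
\begin{equation}\label{eq:A}
k+{\sum}'\Bigl(1-\frac r{m_P}\Bigr)=2-2g_1.
\end{equation}
The sum is independent of $n$, so we may assume that $k$ and $g_1$ are too. Define
\[
\delta={\sum}'\,\frac{r-(r,m_P)}{m_P},\qquad
\kappa=2\delta-\sum_{m_P\in\{2,4,6\}}\frac1{m_P}.
\]
Call an entry \emph{irregular} if its weight is finite and $r\nmid m_P$. Only irregular entries contribute to $\delta$, and each contributes at least $r/(2m_P)$.

At a point of finite weight, $D_P/n$ tends to $\sum_{r\in E_P}(r+m_P-2(r,m_P))/m_P$. Also $v_P/n$ tends to $1/m_P$ if $m_P\in\{2,4,6\}$, and to $0$ otherwise. Dividing \eqref{eq:g2} by $n$ and eliminating $g_1$ with \eqref{eq:A}, we find that $\sum_{m_P=\infty}D_P/n\to k-\kappa$. The bounds $0\leq D_P\leq(k_P-1)n$ now give
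\begin{equation}\label{eq:B}
j\leq\kappa\leq k.
\end{equation}
Moreover, if $\kappa=k$ then each fiber of infinite weight has all its entries equal. Indeed, its largest entry is at least $n/k$, so any different entry would force $D_P\geq n/(4k)$.

\smallskip\noindent\textbf{Step III:} \emph{Solving the relations.}

\smallskip\noindent\emph{Weights $(\infty,\infty)$.}
Here $\delta$ is an integer, and \eqref{eq:A}, \eqref{eq:B} read $k-\delta=2-2g_1$ and $2\leq2\delta\leq k$. So $g_1=0$, and either $\delta=1$, $k=3$ or $\delta=2$, $k=\kappa=4$. In the second case all four entries are divisible by $n/2$ or all by $n/3$, contrary to Lemma \ref{lem:obstruction}(1). The first case is row 1, where $(a,n)=1$ by the same lemma.

\smallskip\noindent\emph{Weights $(\infty,2,2)$ and $(2,2,2,2)$.}
Again $\delta$ is an integer. Let $q$ be the number of odd entries of weight $2$; it is even. The relations read
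\[
k+q/2-\delta=2-2g_1,\qquad j\leq2\delta-2+j\leq k.
\]
In particular $\delta\geq1$. Suppose $\delta\geq2$. Then $j=1$ and $2g_1+q/2\leq3-\delta\leq1$. So $g_1=0$, and $q\neq0$ by Lemma \ref{lem:obstruction}(1). It follows that $q=\delta=2$ and $k=\kappa=3$. The fiber of infinite weight is then $[(n/3)^3]$, contrary to Lemma \ref{lem:obstruction}(2). Thus $\delta=1$. This means that there is a single irregular entry, either a $2$ of weight $1$, or a $3$ or $4$ of weight $2$. Lemma \ref{lem:two} gives rows 2--7.

\smallskip\noindent\emph{Weights $(3,3,3)$.}
Here \eqref{eq:B} gives $\delta=0$. So each $|x_P|$ divides $m_P$, and $M\leq2$, contrary to \eqref{eq:hurwitz}.

\smallskip\noindent\emph{Weights $(2,4,4)$ and $(2,3,6)$.}
Let $P_1,P_2,P_3$ be the points with these weights, in this order. By \eqref{eq:B}, $\delta=1/2$ in the first case and $\delta=1/3$ in the second. So there is a single irregular entry. In the first case it is a $3$ of weight $4$; in the second it is a $2$ of weight $3$ or a $4$ of weight $6$. Pull back at $P_2,P_3$ with $e=2$ or $e=3$, respectively. By Lemma \ref{lem:two}, the pullback lies in row 6 or 7 and its source has genus $0$. Hence $g_1=0$. The fiber $E_{P_1}$ is repeated in the pullback, so it is $[1^2,2^*]$ for even $n$ and $[1,2^*]$ for odd $n$.

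For weights $(2,4,4)$, the entries over $P_2,P_3$ other than the irregular one must now contribute $3/4$ to \eqref{eq:A} for even $n$, and $5/4$ for odd $n$. Apart from $4$'s, they thus consist of a single $1$, together with a $2$ if $n$ is odd. The entries $1$ and $3$ share a fiber exactly when $n$ is even. This gives rows 8--10.

For weights $(2,3,6)$, the corresponding contribution is $2/3$ for even $n$ and $7/6$ for odd $n$. The available nonzero terms are $2/3$, from a $1$ over $P_2$, and $5/6$, $2/3$, $1/2$, from a $1$, $2$, $3$ over $P_3$. So there is either a $1$ over $P_2$ or a $2$ over $P_3$, together with a $3$ over $P_3$ if $n$ is odd. Exactly two odd entries lie over $P_1$ and $P_3$, so Lemma \ref{lem:obstruction}(2) excludes $E_{P_2}=[3^*]$. What remains is rows 11--16.
\end{proof}

\section{The groups between $A_{n-2}$ and $S_{n-2}\times S_2$}\label{sec:double}

Let $\alpha$ and $\varepsilon$ be the characters of $S_{n-2}\times S_2$ given by the sign on the $2$-set and the sign on all $n$ points. The groups strictly between $A_{n-2}$ and $S_{n-2}\times S_2$ are
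\[
\ker\alpha=S_{n-2},\qquad\ker\varepsilon=S_{n-2}\times_{C_2}S_2,\qquad\ker\alpha\varepsilon=A_{n-2}\times S_2.
\]
The following recovers the lists of \cite[Proposition 4.1]{MN}.

\begin{prop}\label{prop:ram}
Suppose the type of $\pi$ is in Table \ref{tab} and $A_{n-2}\leq H\leq G_2$. Then $g_H\leq n/20$ exactly in the following cases, where $G=S_n$ in \textup{(2)--(5)}:
\begin{enumerate}
\item $H=G_2$, in any row;
\item $H=S_{n-2}$, in row 1;
\item $H=S_{n-2}\times_{C_2}S_2$, in row 9 with $n\equiv5\pmod8$;
\item $H=A_{n-2}\times S_2$, in row 13 with $n\equiv4\pmod{12}$ or row 16 with $n\equiv7\pmod{12}$;
\item $H=A_{n-2}\times S_2$, in row 2, 4, 6 or 7, modified by a merge in a fiber $[1^q,2^*]$ with $q\equiv n\pmod4$; in rows 6 and 7 this must be the first fiber.
\end{enumerate}
In rows 2, 6 and 7 of case \textup{(5)} we have $g_H=1$. In all other listed cases $g_H=0$.
\end{prop}

\begin{proof}
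Case (1) is Proposition \ref{prop:table}. A character $\theta\in\{\alpha,\varepsilon,\alpha\varepsilon\}$ which is nontrivial on $G_2$ defines a double cover of $\tilde X/G_2\cong\PP^1$. Its genus is $b/2-1$, where $b$ is the number of its branch points.

The points of $\tilde X/G_2$ over $P$ are the orbits of $x_P$ on $2$-sets. For an orbit of length $L$ through $B$, the inertia group is generated by $x_P^L$, viewed in the stabilizer of $B$. On this element, $\varepsilon$ takes the value $\sgn(x_P)^L$. The character $\alpha$ takes the value $-1$ exactly when $B$ consists of opposite points of a cycle of even length $r$. There is one such orbit for each even entry, and it has $L=r/2$. For any other orbit, $L$ is odd exactly when both points of $B$ lie in cycles of odd length. Let $w_P$ be the number of orbits with this last property. The contribution of $P$ to $b$ is then
\[
\begin{array}{c|c|c}
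\theta&x_P\text{ even}&x_P\text{ odd}\\ \hline
\alpha&v_P&v_P\\
\varepsilon&0&w_P+\#\{r\in E_P:r\equiv2\bmod4\}\\
\alpha\varepsilon&v_P&w_P+\#\{r\in E_P:r\equiv0\bmod4\}
\end{array}
\]
Here ``even'' and ``odd'' refer to the sign of $x_P$, and we use the same words for its fiber. The weight of a fiber in Table \ref{tab} is its starred entry, or $\infty$ if it has none. A starred entry occurs at least $n/6-O(1)$ times. So if the genus is at most $n/20$, starred entries cannot contribute to $b$. We impose this condition for each $\theta$.

\smallskip\noindent\emph{The character $\alpha$.}
The weights $2,4,6$ cannot occur. This leaves row 1, where $G=S_n$ and $b=2$.

\smallskip\noindent\emph{The character $\varepsilon$, with $G=S_n$.}
Fibers of weight $1,2,3$ or $6$ must be even. In particular $[2,1^*]$ cannot occur, which excludes row 1. At least two fibers are odd, since the $x_P$ generate $S_n$ and have product $1$. So we are in rows 8--10, with the first fiber even and the other two odd. In these rows $n\equiv0,1,3\pmod4$, respectively, so the first fiber is even only in row 9. There the other two are odd exactly when $n\equiv5\pmod8$, and then $b=2$.

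\smallskip\noindent\emph{The character $\alpha\varepsilon$, with $G=S_n$.}
Weights $1$ and $4$ cannot occur, fibers of weight $3$ must be even, and fibers of weight $2$ or $6$ must be odd. Among rows 11--16 this leaves exactly case (4), and there $b=2$.

In rows 2--7 the modification must be a merge. A fiber $[1^q,2^*]$ is odd when $n\equiv q+2\pmod4$, and after a merge it is odd when $n\equiv q\pmod4$. So all fibers of weight $2$ are odd exactly in case (5). The fiber of infinite weight, if present, then has only odd entries and contributes nothing. A fiber of weight $2$ with $q$ odd entries contributes $\binom q2$, plus $1$ if it is the merged one. Thus $b=2$ in row 4, and $b=4$ in rows 2, 6 and 7.

\smallskip
Finally, $A_{n-2}$ lies in both $\ker\alpha$ and $\ker\varepsilon$. If its genus were at most $n/20$, the first inclusion would force row 1 and $G=S_n$, which the second excludes. This also settles the case $G=A_n$, where $[G_2:A_{n-2}]=2$.
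\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $c=\min\{c_0,1/20\}$. By Proposition \ref{prop:group}, $H$ contains $\Alt(A)$ for some set $A$ of size $n-2$. If $hA\neq A$ for some $h\in H$, then $H$ contains $\langle\Alt(A),\Alt(hA)\rangle=\Alt(A\cup hA)$, and hence $A_{n-1}$. This is excluded, so $A_{n-2}\leq H\leq G_2$. Now $g_2\leq g_H\leq cn$, so the type of $\pi$ is in Table \ref{tab} by Proposition \ref{prop:table}. Proposition \ref{prop:ram} gives the remaining assertions.\qed

\section{Hilbert irreducibility}

The passage to specializations is the standard one, as in \cite[\S6]{MN}. It uses Faltings' theorem that a curve of genus at least $2$ over $F$ has finitely many $F$-points \cite[Chapter VI]{FW}.

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Take $N_1=\max\{N,1/c\}$. Let $\Omega$ be the splitting field of $f$ over $F(t)$, with group $\Gamma$. Embed its field of constants in $\C$, and let $G=\Gal(\Omega\C/\C(t))$, a normal subgroup of $\Gamma$.

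For all but finitely many $t_0$, the group $\Gal(f(t_0,x),F)$ is the decomposition group of an unramified place of $\Omega$ over $t_0$. If this group is $H$, the place restricts to an $F$-rational place of $\Omega^H$. Thus $\Omega^H$ has infinitely many rational places. It follows that $F$ is algebraically closed in $\Omega^H$, so that $HG=\Gamma$, and that $\Omega^H$ has genus at most $1$.

If $G=1$, then $H=\Gamma$. Otherwise $G$ is $A_n$ or $S_n$, and Theorem \ref{thm:main} applies to $H\cap G$, whose fixed field is $\Omega^H\C$. If $H\cap G$ contains $A_{n-1}$, then $H$ is as in (1) or (2). If not, then $A_{n-2}\lneq H\cap G\leq S_{n-2}\times S_2$, and the ramification is that listed for $H\cap G$ in Proposition \ref{prop:ram}. Since $H$ normalizes $H\cap G$, it preserves the orbit of length $n-2$. This gives (3).
\end{proof}

\end{document}
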